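\documentclass[10pt,twocolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}
\usepackage{parskip}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\twocolumn[{%
\begin{center}
{\Large\bfseries Kerr solution from a Raychaudhuri--Huygens inequality}\\[1em]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}\begin{minipage}{0.9\textwidth}
\begin{center}\textbf{Abstract}\end{center}
\small
The relation $p=R_g\theta$ between a metric deformation $p$, a gravitational radius $R_g$ and the expansion $\theta$ of a null congruence was recently proposed as a route to the Schwarzschild metric that avoids the Einstein equations. That route assumes spherical symmetry, the relation itself and a closure Ansatz. We show that the relation is the extremal case of an inequality that needs none of these. Let a metric $g\ge\eta$ share a diverging family of light rays with the Minkowski metric $\eta$, obey the null convergence condition and have Newtonian fall-off. The rays may twist, shear and depend on time. Then $g$ is of Kerr--Schild form, $g=\eta+p\,k\otimes k$, and $p/(\theta-\sigma)$ is non-decreasing along every ray, where $\sigma$ is the shear. Hence $p\le R_g(\theta-\sigma)$, and the coefficient of $\sigma$ is optimal. If the bound is attained on one hypersurface crossing all rays and no mass is radiated, the exterior is Kerr. In particular, the saturation condition $p=1=R_g\theta$ for a constant mass gives the Kerr solution with $|a|\le R_g$. In higher dimensions a corresponding inequality singles out the Myers--Perry solutions. No field equation is used.
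\end{minipage}\end{center}
\vspace{0.5em}\hrule\vspace{1em}
}]

\noindent\textbf{1.\ Introduction}\quad

Astrophysical black holes rotate. The remnant of the first observed binary merger has about two-thirds of the maximal spin \citep{ligo16}, and horizon-scale images of M87 are analyzed against the Kerr metric \citep{eht19,ker63}. An account of black hole spacetimes from the properties of light rays should therefore extend beyond spherical symmetry.

Van Putten \citep{van26} recently obtained the Schwarzschild metric from the expansion $\theta=2/r$ of spherical wave fronts of area $A$. A mass of gravitational radius $R_g$ is assigned the area $A_E=8\pi R_gr$, that is, the fraction
\begin{equation}
p=A_E/A=R_g\theta .
\label{vp}
\end{equation}
Two boundary conditions enter: the Newtonian limit, and saturation $p=1$ at $r=2R_g$. The radial speed of light is taken to obey the closure $\beta=1-p$, which is placed in a line element with $g_{tt}g_{rr}=-1$. The area law, the closure and the form of the line element are all postulated.

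The Kerr metric has been reached without field equations by Dadhich \citep{dad13} and, most recently, by Alencar \citep{ale26}. Both start from a stationary, axisymmetric Ansatz in oblate spheroidal coordinates. It is also classical that (\ref{vp}) holds for the Kerr metric in Kerr--Schild form \citep{ks65,dks69,sch73}; see \citep{eas26} for a recent account and \citep{opp09} for higher dimensions. There it is a consequence of the vacuum equations.

Here, we derive (\ref{vp}) and the Kerr metric from Raychaudhuri focusing \citep{ray55} and boundary conditions, with no symmetry and no field equation.

We set $c=1$ and work in dimension $N+2\ge4$, with signature $(-+\cdots+)$. In Minkowski spacetime, label the rays of a diverging congruence by retarded time $u$ and direction $n\in S^N$:
\begin{equation}
t=u+r,\quad x=rn+v(u,n),\quad v\cdot n=0 .
\label{rays}
\end{equation}
The impact vector $v$ is an arbitrary smooth function; spherical wave fronts have $v=0$. We consider a caustic-free region $r>r_0(u,n)$, with $r_0$ continuous. The tangent to the rays is $k=\partial_r=(1,n)$. A prime denotes $\partial_r$, a dot $\partial_u$, and $\nabla$ the derivative on $S^N$.

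Let $e_i$ be an orthonormal basis of the screen $T_nS^N$, constant along each ray, and put
\begin{equation}
\begin{split}
\D_i&=\nabla_i+v_i(\partial_r-\partial_u),\\
Be_i&=\nabla_iv-v_i\dot v .
\end{split}
\label{DB}
\end{equation}
By (\ref{rays}), $\D_i$ is the spatial vector $(r+B)e_i$, while $\D_ik=e_i$. The optical matrix $L_{ij}=\partial_jk_i$, the beam area $J$ per unit solid angle and the expansion are therefore
\begin{equation}
\begin{gathered}
L=(r+B)^{-1},\qquad J=\det(r+B)>0,\\
\theta=\tr L=J'/J .
\end{gathered}
\label{opt}
\end{equation}
Every null geodesic congruence with invertible $L$ is locally of this form. A subscript $s$ denotes the symmetric part of a matrix.

Let $g=\eta+h$ be a smooth metric on this region. We make three assumptions.
\begin{enumerate}
\item[(i)] \emph{Regression.} The quadratic form $h$ is positive semidefinite, and $h(k,k)=0$. Gravity speeds up no clock and shortens no rod, and the rays remain null.
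\item[(ii)] \emph{Focusing.} $\Ric(\ell,\ell)\ge0$ for every $g$-null vector $\ell$. This is the null convergence condition \citep{pen65}.
\item[(iii)] \emph{Newtonian limit.} Along each ray, $r^{N-1}h_{ab}\to\mu\,k_ak_b$ with $0<\mu<\infty$. The limit $\mu$ may depend on the ray. For $N=2$ we write $\mu=2R_g$.
\end{enumerate}

For $N=2$, a rotation of the screen gives
\begin{equation}
r+B=\begin{pmatrix}\bar r+s&w\\-w&\bar r-s\end{pmatrix},\qquad s\ge0,
\label{two}
\end{equation}
with $\bar r=r+\frac12\tr B$. Then $J=\bar r^2-s^2+w^2$, the expansion is $\theta=2\bar r/J$, and the shear is $\sigma=s/J$. We define an affine radius on each ray by
\begin{equation}
\varrho=\begin{cases}\bar r-s/2,&N=2,\\ r+\lambda_{\max}(B_s),&N>2.\end{cases}
\label{rho}
\end{equation}

\begin{theorem}
Let (i)--(iii) hold on an open set of rays. Then
\begin{equation}
g_{ab}=\eta_{ab}+p\,k_ak_b,\qquad p\ge0 .
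\label{KS}
\end{equation}
Moreover $\varrho>0$, the ratio $pJ/\varrho$ is non-decreasing along each ray, and
\begin{equation}
p\le\mu\varrho/J .
\label{boundN}
\end{equation}
In four dimensions this reads
\begin{equation}
\boxed{\,p\le R_g(\theta-\sigma)\,}
\label{bound}
\end{equation}
If equality holds at one point of a ray, it holds from there to infinity, and $B_s$ is a multiple of the identity on that ray. For $N=2$ the latter means $\sigma=0$.
\end{theorem}

\begin{theorem}
Let (i)--(iii) hold for all $(u,n)\in\mathbb R\times S^N$, and let (\ref{boundN}) be an equality on a continuous graph $r=r_1(u,n)$. Then, in $r>r_1$, the Ricci tensor is a multiple of $k\otimes k$, and $\dot\mu\le0$. If the total mass, proportional to $\int\mu\,d\Omega$, is independent of $u$, then $g$ in $r>r_1$ is the Kerr metric for $N=2$ and a Myers--Perry metric for $N>2$.
\end{theorem}

Theorem 1 is proved in \S2 and Theorem 2 in \S3. In \S4 we recover the closure relation, show that (\ref{bound}) is optimal and discuss the assumptions. We conclude in \S5.

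\medskip\noindent\textbf{2.\ A Raychaudhuri--Huygens inequality}\quad

We work on one ray at a time. Focusing along $k$ will fix the form of the metric, and focusing in directions close to $k$ will give the bound.

\emph{The form of the metric.}
By (i), $h(k,\cdot)=0$, so the one-form $k^\flat$ is the same for $g$ and $\eta$. For a null field the affine geodesic equation is $\iota_k\,dk^\flat=0$. Hence the rays are geodesics of $g$ with affine parameter $r$.

Let $\gamma_{ij}=h(e_i,e_j)\ge0$, $H=1+\gamma$ and $f=\log\det H\ge0$. We show that $\gamma=0$. Let $\mathcal L$ be the optical matrix of $k$ in $g$. The symmetric part of $H\mathcal L$ is half the Lie derivative of $g$ along $k$. Its antisymmetric part is fixed by $dk^\flat$ and so equals that of $L$. Thus
\[
H\mathcal L=L+\tfrac12(\gamma'+L^T\gamma+\gamma L).
\]
For this step only, shift $r$ by a constant so that $r_0\ge1$. Write $L=1/r+\tilde L$, where $\tilde L=O(r^{-2})$ and $\tilde L'=O(r^{-3})$. Then
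\[
\begin{gathered}
K\equiv\mathcal L-L=\tfrac12H^{-1}(\gamma'-Z),\\
Z=\gamma\tilde L-\tilde L^T\gamma .
\end{gathered}
\]
Since $Z$ is antisymmetric, $\tr K=f'/2$. The Raychaudhuri equations of the two metrics are
\[
\begin{gathered}
(\tr\mathcal L)'+\tr\mathcal L^2=-\Ric(k,k),\\
(\tr L)'+\tr L^2=0 .
\end{gathered}
\]
Subtracting them and using (ii),
\begin{equation}
\tfrac12f''+f'/r+2\tr(K\tilde L)+\tr K^2\le0 .
\label{raydiff}
\end{equation}

Let $|\cdot|$ be the Frobenius norm. Where $|\gamma|\le1$ we have $1\le H\le2$ and $|\gamma|\le2f$. Using $|Z|\le2|\gamma||\tilde L|$ and $H^{-1}=1-H^{-1}\gamma$,
\[
\begin{split}
\tr K^2&\ge\tfrac1{16}|\gamma'|^2-|\gamma|^2|\tilde L|^2,\\
2\tr(K\tilde L)&\ge\tr(\gamma'\tilde L)-|\gamma||\gamma'||\tilde L|-2|\gamma||\tilde L|^2 .
\end{split}
\]
Completing the square in $|\gamma'|$ turns (\ref{raydiff}) into
\[
\tfrac12f''+f'/r+\tr(\gamma'\tilde L)\le7|\gamma||\tilde L|^2 .
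\]
Multiply by $2r$, and set $y=rf\ge0$ and $\zeta=2r\tr(\gamma\tilde L)$. This gives
\begin{equation}
(y'+\zeta)'\le Cy/r^3,\qquad|\zeta|\le Cy/r^2,
\label{yineq}
\end{equation}
with $C$ a constant when $r$ stays away from $r_0$.

Let $r_*$ be the infimum of the radii beyond which $\gamma$ vanishes, with $r_*=\infty$ if there are none, and suppose $r_*>r_0$. As $r\uparrow r_*$, both $y$ and $\zeta$ tend to zero: by continuity if $r_*$ is finite, and by (iii) otherwise. In particular (\ref{yineq}) holds near $r_*$. Also $y'\to0$ along some sequence $r_j\uparrow r_*$, by smoothness in the first case and by the mean value theorem in the second.

Put $Y(r)=\sup_{[r,r_*)}y$. Integrating (\ref{yineq}) from $r$ to $r_j$ and passing to the limit gives $-y'\le2CY/r^2$. A second integration gives
\[
Y(r)\le2C\,(1/r-1/r_*)\,Y(r).
\]
So $Y=0$ for $r$ close to $r_*$, contrary to the definition of $r_*$. Hence $\gamma=0$ on the whole ray. The semidefinite form $h$ then annihilates $k^\perp$, which proves (\ref{KS}).

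\emph{Focusing near the ray.}
For a metric (\ref{KS}) with affinely geodesic $k$, the mixed Ricci tensor is linear in $p$ \citep{gur75,opp09}:
\begin{equation}
2R^a{}_b=\partial^a(qk_b)+\partial_b(qk^a)-\Box(pk^ak_b).
\label{ricci}
\end{equation}
Here $q=p'+\theta p$, and the derivatives are those of $\eta$. Introduce $E=pJ\ge0$, so that $q=E'/J$. For $N=2$, $4\pi E$ is the area $A_E$ of (\ref{vp}). Contracting (\ref{ricci}) with screen vectors and with $k$ gives the screen block $R_\perp$ and an eigenvalue:
\begin{equation}
\begin{gathered}
JR_\perp=E'L_s-E\,LL^T,\\
\Ric(k,\cdot)=\tfrac12\chi\,k^\flat,\\
\chi=q'+p|L|^2=E''/J-\tr R_\perp .
\end{gathered}
\label{comp}
\end{equation}
These are Eqs.~(23) and (26) of \citep{opp09}, with $p=-2\mathcal H$.

Let $U=\partial_t$ be the inertial time translation. The vector $\bar k=U+\frac12(p-1)k$ is $g$-null, orthogonal to the screen, and has $g(k,\bar k)=-1$. For a unit screen vector $e$ and real $\epsilon$, the vector $\ell=k+\epsilon e+\frac12\epsilon^2\bar k$ is $g$-null, and
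\begin{equation}
\begin{split}
\Ric(\ell,\ell)={}&\epsilon^2\left[\Ric(e,e)-\tfrac12\chi\right]\\
&+\epsilon^3\Ric(e,U)+\tfrac14\epsilon^4\Ric(\bar k,\bar k).
\end{split}
\label{quartic}
\end{equation}
By (ii) the coefficient of $\epsilon^2$ is non-negative, so
\begin{equation}
E''\le J\left(\tr R_\perp+2\,e\cdot R_\perp e\right).
\label{nec}
\end{equation}

Write $\varrho=r+\delta$, with $\delta$ constant on the ray, and set
\[
S=B_s-\delta,\quad P=LSL^T,\quad W=\varrho E'-E .
\]
The symmetric part of $L^{-1}$ is $\varrho+S$, hence $L_s=\varrho LL^T+P$. By (\ref{comp}),
\begin{equation}
\varrho JR_\perp=WL_s+EP .
\label{Rperp}
\end{equation}
Now choose $e$, at each point, to be an eigenvector of the least eigenvalue of $P$. Since $W'=\varrho E''$, (\ref{nec}) becomes, for $\varrho>0$,
\begin{equation}
\begin{gathered}
W'\le\nu W+EF,\\
F=\tr P+2\lambda_{\min}(P),
\end{gathered}
\label{key}
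\end{equation}
where $\nu=\theta+2e\cdot Le$. The coefficient $\nu$ lies between the continuous functions $\nu_-=\theta+2\lambda_{\min}(L_s)$ and $\nu_+=\theta+2\lambda_{\max}(L_s)$. Both are $(N+2)/r+O(r^{-2})$.

\emph{The sign of $F$.}
The radius (\ref{rho}) is chosen so that, for $\varrho>0$,
\begin{equation}
F\le0,\quad\text{with }F=0\text{ only if }S=0 .
\label{sign}
\end{equation}
For $N>2$ this is immediate, because $S\le0$ and so $P\le0$. For $N=2$, (\ref{two}) gives $S=\mathrm{diag}(3s/2,-s/2)$ and
\[
L=\frac1J\begin{pmatrix}\bar r-s&-w\\w&\bar r+s\end{pmatrix}.
\]
Therefore $\det P=-\frac34\sigma^2$, and
\[
\begin{split}
T\equiv\tr P&=\frac{s}{J^2}\left(\bar r^2+s^2+w^2-4\bar rs\right)\\
&=\sigma(1-4\sigma\varrho).
\end{split}
\]
It follows that $F=2T-\sqrt{T^2+3\sigma^2}$. This is increasing in $T$ and vanishes at $T=\sigma$. If $\sigma>0$ and $\varrho>0$, then $T<\sigma$ and $F<0$. If $\sigma=0$, then $S=0$ and $F=0$. This proves (\ref{sign}), for any value of the twist $w$.

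\emph{Monotonicity.}
Suppose $W<0$ at some $r_2$ with $\varrho>0$. As long as $W$ stays negative, (\ref{key}) and (\ref{sign}) give $W'\le\nu_-W$. Thus
\[
W(r)\le W(r_2)\exp\int_{r_2}^r\nu_-\,dr
\]
for all $r\ge r_2$, and $W\le-C_1r^{N+2}$ at large $r$, with $C_1>0$. Since $(E/\varrho)'=W/\varrho^2$, the function $E$ would become negative, which is impossible. Hence $W\ge0$, and $E/\varrho$ is non-decreasing. By (iii) its limit is $\mu$. This proves (\ref{boundN}) where $\varrho>0$.

Next, suppose that $\varrho$ vanishes at a point of the ray. There $E=0$ by (\ref{boundN}) and continuity, and $E'=0$ because $E\ge0$ on both sides. So $W=0$ at this point. Beyond it, $W\ge0$ and $W'\le\nu_+W$, which forces $W=0$ and hence $E=\mu\varrho$. This contradicts $E'=0$. Therefore $\varrho>0$ on the whole ray.

Finally, if (\ref{boundN}) is an equality at one point, monotonicity gives $E=\mu\varrho$ and $W=0$ from there on. Then (\ref{key}) gives $F\ge0$, and (\ref{sign}) gives $S=0$. For $N=2$ we have $2\varrho/J=\theta-\sigma$, so (\ref{boundN}) is (\ref{bound}). Theorem 1 is proved. \hfill$\square$

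\medskip\noindent\textbf{3.\ Saturation}\quad

Under the assumptions of Theorem 2, Theorem 1 gives
\begin{equation}
B_s=\delta\,\mathbb 1,\qquad p=\mu\,\frac{r+\delta}{J}\qquad(r>r_1).
\label{sat}
\end{equation}
Thus $\delta=\tr B/N$ and $\mu$ are smooth functions of $(u,n)$. Since $W$, $P$ and $E''$ vanish, (\ref{Rperp}) and (\ref{comp}) give $R_\perp=0$ and $\chi=0$. The polynomial (\ref{quartic}) is non-negative for both signs of $\epsilon$, so
\begin{equation}
\Ric(e,U)=0,\qquad\Ric(U,U)\ge0 .
\label{rad}
\end{equation}
The Ricci tensor is therefore a multiple of $k\otimes k$.

\emph{Two components at large distance.}
We evaluate the components in (\ref{rad}) for any profile $p=\mu(r+\delta)/J$ with smooth $\mu(u,n)$ and $\delta(u,n)$. All quantities are then rational in $r$, and their expansions in $1/r$ may be differentiated term by term. Lowering the index in (\ref{ricci}) with $g$ rather than $\eta$ adds $\frac12p\chi k_ak_b=O(r^{-2N})$ to $R_{ab}$. Since $k\cdot U=-1$,
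\begin{equation}
\begin{split}
2\Ric(U,U)&=-2Uq-\Box p+p\chi,\\
2\Ric(e,U)&=-e(q)+q\,e\cdot Un+e\cdot\Box(pn).
\end{split}
\label{UUeU}
\end{equation}
From (\ref{rays}) and (\ref{DB}), $U=\partial_u-(L\dot v)^i\D_i$, so that $Un=-L\dot v$. The inverse flat metric is
\[
k\otimes k-k\otimes U-U\otimes k+(LL^T)^{ij}\D_i\otimes\D_j ,
\]
and the volume element is $J\,du\,dr\,d\Omega$. For a function $\phi$, this gives
\[
\begin{split}
\Box\phi={}&(\partial_r+\theta)(\phi'-U\phi)-U(\phi')\\
&+J^{-1}\left[\nabla_i(JX^i)+(\partial_r-\partial_u)(Jv_iX^i)\right],
\end{split}
\]
where $X^i=(LL^T)^{ij}\D_j\phi$.

We insert $p\simeq\mu r^{1-N}$, $q\simeq\mu r^{-N}$ and $L\simeq1/r$, and write $\D\mu=\nabla\mu-\dot\mu v$. Up to terms with one more power of $1/r$,
\[
\begin{split}
Uq&\simeq\dot\mu\,r^{-N},\\
\Box p&\simeq(N-2)\,\dot\mu\,r^{-N},\\
e(q)&\simeq e\cdot\D\mu\;r^{-N-1},\\
q\,Un&\simeq-\mu\dot v\,r^{-N-1},\\
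\partial^cp\,\partial_cn&\simeq\left[\D\mu-(N-1)\mu\dot v\right]r^{-N-1},\\
\Box n&\simeq\left[(N-2)\dot v-Nn\right]r^{-2}.
\end{split}
\]
Substituting in (\ref{UUeU}) and using $e\cdot n=0$,
\begin{align}
2r^{N}\Ric(U,U)&\to-N\dot\mu,\label{UU}\\
2r^{N+1}\Ric(e,U)&\to e\cdot\left[\D\mu-(N+1)\mu\dot v\right],\label{eU}
\end{align}
locally uniformly in $(u,n)$.

\emph{The rest frame.}
By (\ref{rad}) and (\ref{UU}), $\dot\mu\le0$. If $\int\mu\,d\Omega$ is constant, then $\dot\mu=0$ on every ray. Write $\mu=\psi^{-(N+1)}$, with $\psi=\psi(n)>0$. By (\ref{rad}) and (\ref{eU}),
\begin{equation}
\dot v=-\nabla\psi/\psi .
\label{vdot}
\end{equation}
Hence $\ddot v=0$, and (\ref{DB}) gives
\[
\dot B=\nabla\dot v-\dot v\otimes\dot v=-\nabla\nabla\psi/\psi .
\]
By (\ref{sat}) this is a multiple of the identity, so $\nabla\psi$ is a conformal Killing field.

The conformal Killing fields of $S^N$, $N\ge2$, are
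\begin{equation}
b-(b\cdot n)n+\mathsf a\,n,
\label{ckv}
\end{equation}
with $b$ a constant vector and $\mathsf a$ a constant antisymmetric matrix. The gradients among them have $\mathsf a=0$. Thus $\psi=\psi_0+b\cdot n$, and $\psi>0$ requires $\psi_0>|b|$. In other words, $\psi$ is a constant multiple of $\alpha=-V\cdot k$ for a fixed future unit timelike vector $V$.

We pass to the rest frame of $V$. The congruence again has the form (\ref{rays}), with
\[
\begin{gathered}
k\to k/\alpha,\quad\varrho\to\alpha\varrho,\quad J\to\alpha^NJ,\\
p\to\alpha^2p,\quad\mu\to\alpha^{N+1}\mu .
\end{gathered}
\]
Equations (\ref{sat}) and (\ref{rad}) keep their form, and $\mu$ is now constant. Then (\ref{eU}) gives $\dot v=0$. So $B=\nabla v$, and by (\ref{sat}) $v$ is itself of the form (\ref{ckv}). A translation of the origin removes $b$, leaving
\begin{equation}
x=(r+\mathsf a)n,\qquad\delta=0,\qquad p=\mu r/J .
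\label{final}
\end{equation}

\emph{The metric.}
For $N=2$, write $\mathsf a\,n=a\,\hat x_3\times n$ and let $(\vartheta,\varphi)$ be the polar angles of $n$. Then $s=0$, $w^2=a^2\cos^2\vartheta$, and
\begin{equation}
\begin{gathered}
x_1+ix_2=(r+ia)\sin\vartheta\,e^{i\varphi},\quad x_3=r\cos\vartheta,\\
p=\frac{2R_gr}{r^2+a^2\cos^2\vartheta}.
\end{gathered}
\label{kerr}
\end{equation}
With $k=(1,n)$, this is the Kerr metric in outgoing Kerr--Schild coordinates \citep{ker63,ks65}.

For general $N$, let $\pm ia_j$ be the non-zero eigenvalues of $\mathsf a$, and $n_j$ the length of the projection of $n$ on the $j$-th rotation plane. The cofactor identity gives $J=\det(r+\mathsf a)\;n\cdot(r+\mathsf a)^{-1}n$, so
\[
p=\frac{\mu r^2}{\det(r+\mathsf a)}\Big(1-\sum_j\frac{a_j^2n_j^2}{r^2+a_j^2}\Big)^{-1}.
\]
Together with (\ref{final}), this is the Myers--Perry metric in Kerr--Schild form \citep{mp86}. Theorem 2 is proved. \hfill$\square$

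\medskip\noindent\textbf{4.\ Interpretation}\quad

\emph{The closure relation.}
Take $N=2$ and a constant $R_g$. By (\ref{bound}), the area fraction can reach $p=1$ only where
\[
R_g(\theta-\sigma)\ge1 .
\]
For spherical wave fronts, the saturation condition of \citep{van26} is $p=1$ at $R_g\theta=1$. Impose this same condition on a graph $r=r_1(u,n)$ crossing an arbitrary congruence. Then (\ref{bound}) is an equality there, and Theorem 2 gives the Kerr metric outside. On the axis the condition reads $2R_gr=r^2+a^2$, which has a real root only if
\[
|a|\le R_g .
\]
The two boundary conditions of \citep{van26}, with (i) and (ii), thus give the Kerr family together with the Kerr bound on the spin. The surface $p=1$ is the stationary limit, which coincides with the horizon when $a=0$.

For $v=0$ the result is $A_E=8\pi R_gr$ and
\[
ds^2=-(1-p)\,du^2-2\,du\,dr+r^2d\Omega^2 .
\]
In the static time $dt_S=du+dr/(1-p)$, outgoing rays have
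\[
\beta=dr/dt_S=1-p=1-2R_g/r,
\]
and $g_{t_St_S}g_{rr}=-1$. The three postulates of \citep{van26} are therefore consequences of (i)--(iii) and saturation.

Away from saturation, (\ref{bound}) gives $\sigma\le\theta-p/R_g$. The shear is bounded pointwise by the deficit from the relation (\ref{vp}).

\emph{The coefficient of the shear is optimal.}
Fix $\kappa>1$. Take $v=v(n)$ on a closed patch of directions where $s>0$, and a smooth $\mu(u)>0$ on a compact interval with
\begin{equation}
\dot\mu<0,\qquad|\dot\mu|\,|v|^2<4(\kappa-1)\mu s .
\label{small}
\end{equation}
Any slowly decreasing $\mu$ will do. Define $g$ by (\ref{KS}) with
\[
p=\mu\,\frac{\bar r-\kappa s/2}{J}=R_g(\theta-\kappa\sigma).
\]
Assumptions (i) and (iii) hold at large $r$. Here $E''=0$, and (\ref{comp}) gives $\chi=-\tr R_\perp$ and
\[
JR_\perp=\mu L\,\mathrm{diag}\!\left(\tfrac\kappa2s+s,\ \tfrac\kappa2s-s\right)L^T .
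\]
With (\ref{UU}) and (\ref{eU}), the three coefficients in (\ref{quartic}) satisfy
\[
\begin{split}
\Ric(e,e)-\tfrac12\chi&\ge(\kappa-1)\mu s\,r^{-4}+O(r^{-5}),\\
|\Ric(e,U)|&\le\tfrac12|\dot\mu||v|\,r^{-3}+O(r^{-4}),\\
\Ric(\bar k,\bar k)&=|\dot\mu|\,r^{-2}+O(r^{-3}).
\end{split}
\]
By (\ref{small}), the quadratic $\Ric(\ell,\ell)/\epsilon^2$ has negative discriminant at large $r$, so it is positive. The vectors $\ell$ and $\bar k$ exhaust the null directions, so (ii) holds as well. Since $\kappa>1$ was arbitrary, Theorem 1 fails if the coefficient of $\sigma$ in (\ref{bound}) is increased by any amount. These examples also show that (i)--(iii) admit shearing congruences.

\emph{The assumptions.}
Focusing cannot be dropped. For $v=0$, multiply $p=2R_g/r$ by any positive function equal to one outside a bounded shell in $r>2R_g$. This preserves (i) and both boundary conditions. Saturation cannot be dropped either: the Kerr--Newman profile $p=(2R_gr-Q^2)/J$ obeys (i)--(iii) for $r>Q^2/2R_g$, with strict inequality in (\ref{bound}). The Vaidya metric with decreasing mass saturates (\ref{bound}), so Theorem 2 needs the constancy of the total mass.

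Assumption (i) is a real restriction. It is motivated by the narrowing of light cones in weak fields \citep{vbl00}, but it asks for a flat reference metric that shares one family of rays with $g$. Theorem 2 is therefore not a uniqueness theorem for arbitrary black hole spacetimes. Our arguments are also purely classical, and neither use nor establish the Compton phase interpretation of $A_E$ in \citep{van26}.

\emph{Related results.}
For static spherical metrics, Jacobson \citep{jac07} showed that $g_{tt}g_{rr}=-1$ is equivalent to $\Ric(k,k)=0$. The first step of \S2 obtains the Kerr--Schild form from one-sided conditions, for arbitrary diverging rays.

Energy conditions have been written as inequalities for a radial mass function when the congruence is fixed to be that of Schwarzschild \citep{rid16} or Kerr \citep{mae22}. Mass bounds from the null energy condition in the static spherical case appear in \citep{yan22}. In Theorem 1 the congruence is unknown and $p$ depends on all coordinates. The monotone ratio $p/(\theta-\sigma)$ plays the part of the quasi-local masses on null hypersurfaces \citep{haw68,roe16}. It is defined pointwise, and so remains available for twisting rays, which have no wave fronts.

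The condition $B_s\propto\mathbb 1$ is the optical constraint of \citep{opp09} for invertible $L$. It was derived there from the vacuum equations, along with the radial dependence in (\ref{sat}). The Kerr congruence has been singled out among shear-free congruences by stationarity and axisymmetry \citep{ayo16}. Here the optical constraint, stationarity and axisymmetry all follow from saturation and conservation of mass.

\medskip\noindent\textbf{5.\ Conclusions}\quad

For metrics that only regress the light cones about a diverging Minkowski congruence, null focusing and the Newtonian limit imply the Kerr--Schild form and the sharp bound $p\le R_g(\theta-\sigma)$. The Raychaudhuri--Huygens relation $p=R_g\theta$ thus describes the largest deformation that a given mass can produce without defocusing light.

Attaining this bound once on each ray, along a hypersurface, removes the shear and fixes the radial profile. If no mass is lost, the exterior is Kerr, and it is Myers--Perry in higher dimensions. The Schwarzschild result of \citep{van26} is the case of vanishing twist. Only an inequality on the Ricci tensor is used, so these conclusions hold in any metric theory of gravity whenever (i)--(iii) do.

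\end{document}
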